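\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Maximality of hyperspecial subgroups over Tate rings and Pr\"ufer domains}
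\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete uniform Tate ring and $G$ a reductive group over its ring $A^\circ$ of power-bounded elements. We prove that $G(A^\circ)$ is a maximal bounded subgroup of $G(A)$. The analogous statement holds over every completely integrally closed local domain. Over a valuation ring of any rank, henselian or not, and more generally over a semi-local Pr\"ufer domain, we determine all the groups of rational points, bounded or not, that contain the integral points. No assumption is made on the isotropy of $G$ or on the residue fields. For isotropic groups we obtain global versions of both results.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $k$ be a complete, non-trivially valued non-archimedean field and $G$ a reductive group over its ring of integers $k^\circ$. The \emph{hyperspecial} subgroup $G(k^\circ)$ is maximal among the bounded subgroups of $G(k)$. This follows from the work of Bruhat, Tits and Rousseau on buildings, and Maculan \cite[Theorem 1.1]{Mac} gave a proof based on metrics on flag varieties.

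The statement makes sense when $k$ is replaced by an affinoid algebra, or $k^\circ$ by a normal local ring of higher dimension. One may also ask which unbounded subgroups contain $G(k^\circ)$, a question that is especially natural for valuations of higher rank. This paper treats both problems.

\subsection{Statement of the results}
A Tate ring $A$ is \emph{uniform} if its ring $A^\circ$ of power-bounded elements is bounded. Reduced affinoid algebras and perfectoid Tate rings are examples. Let $A^{\circ\circ}$ be the set of topologically nilpotent elements. A reductive group scheme is \emph{totally isotropic} if it has a parabolic subgroup containing no simple factor of any geometric fibre.

\begin{theorem}\label{Thm:Tate}
Let $A$ be a uniform Tate ring and $G$ a reductive $A^\circ$-group. If $A$ is complete, then $G(A^\circ)$ is a maximal bounded subgroup of $G(A)$.

More generally, this holds whenever $1+A^{\circ\circ}\subset A^\times$, and whenever $G_A$ is totally isotropic.
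\end{theorem}

Let now $R$ be a domain with fraction field $K$. A subset of $K$ is \emph{bounded} if its elements have a common denominator, and $R$ is \emph{completely integrally closed} if it contains all power-bounded elements of $K$. Noetherian normal domains and valuation rings of rank one have this property.

\begin{corollary}\label{Cor:Domain}
Let $R$ be a completely integrally closed domain and $G$ a reductive $R$-group. Suppose that the Jacobson radical of $R$ is non-zero (for instance, $R$ is semi-local and not a field), or that $G_K$ is totally isotropic. Then $G(R)$ is a maximal bounded subgroup of $G(K)$.
\end{corollary}

\subsection{}
A domain is \emph{Pr\"ufer} if its local rings are valuation rings or, equivalently, if its non-zero finitely generated ideals are invertible. Over such a domain the boundedness assumption can be dropped. We call a group scheme \emph{simple} if it is semi-simple and simply connected, with absolutely almost simple fibres. We write $G(R)^+$ for the subgroup generated by the $R$-points of the unipotent radicals of the parabolic $R$-subgroups, and $R[H]$ for the $R$-algebra generated by the coordinates of the elements of a subset $H\subset G(K)$.

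\begin{theorem}\label{Thm:Prufer}
Let $R$ be a Pr\"ufer domain, $G$ a simple $R$-group and $H$ any subgroup of $G(K)$ containing $G(R)$. Set $R'=R[H]$.
\begin{enumerate}
\item If $R$ is semi-local, then $H=G(R')$.
\item If $G_K$ is isotropic, then $G(R')^+\subset H\subset G(R')$. If moreover every non-zero element of $R$ lies in only finitely many maximal ideals, then $H=G(R')$.
\end{enumerate}
\end{theorem}

The version for reductive groups is Corollary \ref{Cor:Reductive}. If $R$ is an arbitrary valuation ring, the theorem says that the subgroups between $G(R)$ and $G(K)$ are exactly the groups $G(R_\fp)$ with $\fp$ prime. Thus they form a chain, and in rank one no subgroup lies strictly between $G(R)$ and $G(K)$.

Appendix \ref{sec:Examples} shows that the hypotheses are needed. Already for $\SL_2$, the conclusion of Corollary \ref{Cor:Domain} \emph{characterises} completely integrally closed domains, and the inclusions in Theorem \ref{Thm:Prufer}~(2) \emph{characterise} Pr\"ufer domains among integrally closed ones. Corollary \ref{Cor:Domain} fails for some anisotropic groups over $\Z$, and the equality $H=G(R')$ fails for $\SL_2$ over some Pr\"ufer domain.

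\subsection{}
The closest earlier results that I know of are the following. For a henselian valuation of rank one and an almost simple group, a theorem of Tits states that the proper open subgroups of $G(k)^+$ are bounded \cite{Pra}. Gismatullin, Halupczok and Macpherson \cite{GHM} prove a variant for henselian valuations of any rank, under a definability assumption. Starting from Maculan's theorem, Guo \cite{Guo} shows that $G(R)=G(K)$ for anisotropic groups over henselian valuation rings. Guo \cite{Guo} and Zidani \cite{Zid} also prove approximation theorems relating non-henselian valued fields to their completions. Such results put the case of a single valuation of rank one within reach of known methods, so the main novelty here concerns higher dimension and higher rank.

Subgroups between a group over $R$ and the group over $K$ were described by Romanovskii \cite{Rom} for $\SL_n$ over Euclidean rings, and by Schmidt \cite{Sch} for $\GL_n$ over principal and Dedekind rings. Over principal rings, Chevalley groups were treated by Nuzhin and Yakushevich \cite{NY}, and some quasi-split groups by Moiseenkova and Nuzhin \cite{MN}. Stepanov \cite{Ste12} treats split groups of doubly laced type over all ring extensions in which $2$ is invertible. Theorem \ref{Thm:Prufer} applies to all forms, including those of relative rank one and, in the semi-local case, the anisotropic ones.

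\subsection{}
To prove Theorem \ref{Thm:Tate} one would like to apply Maculan's theorem to the completed residue field $k_x$ of each point $x$ of the adic spectrum of $A$. However, the image of $G(A^\circ)$ in $G(k_x^\circ)$ is usually far from dense. We proceed in three steps.
\begin{enumerate}
\item We approximate unipotent subgroups defined over $k_x$ by rational families in $G$ through the identity. This is a version with parameters of an argument of Harder \cite{Har}, which is also the basis of the approximation in \cite{Guo}. Rescaling the parameters, as in Quillen's patching \cite{Qui}, produces elements of $G(A^\circ)$.
\item We find enough points at which the rescaling factors can be chosen of absolute value arbitrarily close to $1$. They play the role of the peak points of a uniform algebra.
\item At such a point, $G(A^\circ)$ spans almost all the endomorphisms of the Steinberg module, and this forces any bounded overgroup to be integral. The use of enveloping algebras in maximality questions is classical, see \cite{All}.
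\end{enumerate}
For Theorem \ref{Thm:Prufer} we combine approximation with Tits' theorem, as Zidani does for discrete valuations, and then pass from the completions back to $R$. The theorems of Maculan and Tits over complete fields are used, not reproved.

\subsection{Organisation of the paper}
Section \ref{sec:Notation} fixes the notation and lists the results that we quote. Section \ref{sec:Tate} derives Theorem \ref{Thm:Tate} and Corollary \ref{Cor:Domain} from a local statement, Theorem \ref{Thm:Local}. After the preliminaries of section \ref{sec:Prelim}, this statement is proved in section \ref{sec:Local}. Section \ref{sec:Prufer} deals with Pr\"ufer domains.

\section{Notations, reminders and definitions}\label{sec:Notation}

\subsection{Notations and conventions}
Reductive groups have connected fibres. Each group is embedded in an affine space with the identity at the origin. A set of points is \emph{bounded} if its coordinates are; this does not depend on the embedding. A semi-simple group over a field is \emph{isotropic} if it has a proper parabolic subgroup. A \emph{complete field} is a field complete for a non-trivial non-archimedean real absolute value. Over such a field, the inverse image of a bounded set under a finite morphism is bounded.

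\subsection{Reminders}
\begin{itemize}
\item[(R1)] Let $G$ be a reductive $R$-group. The map $G\to G^{\ad}\times G/G^{\mathrm{der}}$ is finite. There are a finite \'etale $R$-algebra $S$ and a simple $S$-group $G_1$ such that $G^{\ad}=\Res_{S/R}G_1^{\ad}$, and $\Res_{S/R}G_1$ is the simply connected cover of $G^{\mathrm{der}}$ \cite[XXII, \S6.2 and XXIV, \S5]{SGA3}.

\item[(R2)] The scheme of parabolic subgroups is smooth and projective. The unipotent radical of a parabolic subgroup has a finite normal filtration whose quotients are vector groups. Over a local ring every parabolic subgroup has an opposite. Over a connected semi-local ring its unipotent radical is isomorphic, as a scheme, to an affine space \cite[XXVI, \S\S2--4]{SGA3}.

\item[(R3)] Let $G$ be simple over a field $F$, and let $P^\pm$ be opposite proper parabolic subgroups, with unipotent radicals $U^\pm$ and common Levi subgroup $L$. Then $U^+(F)$ and $U^-(F)$ generate $G(F)^+$, and $G(F)=G(F)^+L(F)$ \cite[6.2, 6.11]{BT73}. A maximal split torus lies in a split simply connected semi-simple subgroup \cite[4.6]{BT72}, so $G(F)^+$ contains the $F$-points of every split torus. If $F$ is algebraically closed or finite, then $G(F)^+=G(F)$ \cite[12.4]{St}.

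\item[(R4)] Let $k$ be a complete field and $G$ a semi-simple $k^\circ$-group. Then $G(k^\circ)$ is a maximal bounded subgroup of $G(k)$ \cite{Mac}. If $G_k$ is anisotropic, then $G(k)$ is bounded \cite{Pra}, hence equal to $G(k^\circ)$. If $G$ is simple, every proper open subgroup of $G(k)^+$ is bounded \cite{Pra}.

\item[(R5)] Let $G$ be simple over an algebraically closed field and let $\omega$ be the sum of the fundamental weights. In characteristic $p>0$, the Weyl module of highest weight $(p-1)\omega$, called the Steinberg module, is irreducible \cite[II.3.18]{Jan}. If $G$ is defined over a finite subfield $\kappa$, this module remains irreducible under $G(\kappa)$ \cite[13.3]{St}.
\end{itemize}

\subsection{Definitions}\label{par:Adic}
Let $R$ be a ring and $\varpi\in R$ a non-zero-divisor such that $R$ is integrally closed in $A=R[1/\varpi]$. We regard $A$ as a Tate ring in which the $\varpi^nR$ form a basis of neighbourhoods of $0$. The space $X=\Spa(A,R)$ of continuous valuations $f\mapsto|f(x)|$ that are at most $1$ on $R$ is quasi-compact, and
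\begin{equation}\label{eq:Huber}
R=\{f\in A: |f(x)|\le1\text{ for all }x\in X\}
\end{equation}
by \cite[3.3, 3.5]{Hub}. We use the following notation.
\begin{itemize}
\item For $x\in X$, $W_x$ is the local ring of $A$ at the support of $x$, and $k_x$ is the completion of its residue field. It is a complete field, whose \emph{real} absolute value we denote by $|\cdot|_x$.

\item $k_x^+\subset k_x^\circ$ is the valuation ring of $x$; it contains the maximal ideal of $k_x^\circ$. Its inverse image $W_x^+\subset W_x$ is a local ring, and $W_x^+/\varpi^n=k_x^+/\varpi^n$ for all $n$.

\item A \emph{lattice} is a finitely generated $R$-submodule $I\subset A$ containing a power of $\varpi$. We put $I^{-1}=\{c\in A:cI\subset R\}$ and say that $I$ is \emph{almost invertible at} $x$ if
\[ \sup\{|s|_x:s\in II^{-1}\}=1. \]

\item For $b\in I$, the \emph{rational subset} $X(I/b)$ is the open set where $|a(x)|\le|b(x)|$ for all $a\in I$, and $R[I/b]\subset A[1/b]$ is the $R$-algebra generated by the fractions $a/b$.
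\end{itemize}
The pairs $(I,b)$ with $x\in X(I/b)$ are stable under products. If $a/b\in W_x^+$, then $(Ra+Rb+R\varpi^n,b)$ is such a pair for $n$ large. Hence $W_x^+$ is the filtered colimit of the corresponding rings $R[I/b]$.

Given a simple $R$-group $G$, we consider two conditions:
\begin{itemize}
\item[(Z)] there is $e\in1+\varpi R$ such that $e\varpi$ lies in the Jacobson radical of $R$;
\item[(I)] $G_A$ has a parabolic subgroup that is proper in every fibre.
\end{itemize}
Condition (Z) holds if $R$ is semi-local: take $e\equiv1\pmod\varpi$ in all the maximal ideals that do not contain $\varpi$.

\section{Proof of Theorem \ref{Thm:Tate}}\label{sec:Tate}

We keep the notation of \ref{par:Adic}. The proof of the next result is deferred to section \ref{sec:Local}.

\begin{theorem}\label{Thm:Local}
Let $G$ be a simple $R$-group and assume \textup{(Z)} or \textup{(I)}. Every $x\in X$ such that $G$ is isotropic over $k_x$ has a rational neighbourhood $X(I/b)$ with the following property. If $y\in X(I/b)$ and $I$ is almost invertible at $y$, then every bounded subgroup of $G^{\ad}(k_y)$ containing the image of $G(R)$ lies in $G^{\ad}(k_y^\circ)$.
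\end{theorem}

Uniformity supplies the points $y$.

\begin{lemma}\label{Lem:Peak}
Suppose $R=A^\circ$. Let $f\in A\smallsetminus R$ and let $I_1,\dots,I_l$ be lattices. There is $y\in X$ such that $|f(y)|>1$ and every $I_j$ is almost invertible at $y$.
\end{lemma}

\begin{proof}
Let $I$ be a lattice and $z\in A$. If $zII^{-1}\subset R$, then $zI^{-1}\subset I^{-1}$. As $I^{-1}$ is bounded and contains a power of $\varpi$, the element $z$ is power-bounded, so $z\in R$. Put $J=\prod_jI_jI_j^{-1}$. Repeating this argument, we see that $zJ^n\subset R$ implies $z\in R$.

Consequently, for $z\notin R$ and $n\ge1$, there is $s\in J$ with $zs^n\notin R$. Indeed, by \eqref{eq:Huber} some product $z\sigma_1\cdots\sigma_n$ with $\sigma_i\in J$ has value $>1$ at some point, and we take for $s$ the $\sigma_i$ with the largest value there.

Starting from $f_0=f$, choose inductively $s_n\in J$ such that $f_n=f_{n-1}s_n^n\notin R$. The closed sets $\{y:|f_n(y)|>1\}$ are non-empty and decreasing, so they have a common point $y$. Then $|f|_y|s_n|_y^n\ge|f_n|_y\ge1$ for all $n$, whence $|s_n|_y\to1$. This proves the lemma, since $J\subset I_jI_j^{-1}$ for each $j$.
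\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tate}]
Put $R=A^\circ$ and let $\varpi$ be a topologically nilpotent unit. If $1+A^{\circ\circ}\subset A^\times$, then \eqref{eq:Huber} gives $1+\varpi R\subset R^\times$, so (Z) holds with $e=1$. Note also that if $a\in A\smallsetminus R$, then $\varpi a^n\notin R$ for some $n$, and $|a|_x>1$ wherever $|(\varpi a^n)(x)|>1$. In particular,
\begin{equation}\label{eq:RankOne}
R=\{a\in A:|a|_x\le1\text{ for all }x\in X\}.
\end{equation}

Suppose first that $G$ is simple. We show that a bounded subgroup $H\subset G^{\ad}(A)$ containing the image of $G(R)$ lies in $G^{\ad}(R)$. Otherwise some $h\in H$ has a coordinate $a\notin R$. Choose $n$ with $f=\varpi a^n\notin R$, and consider the closed, hence quasi-compact, set
\[ X_0=\{x\in X:|f(x)|>1\}. \]
For $x\in X_0$ we have $h\notin G^{\ad}(k_x^\circ)$, so $G$ is isotropic over $k_x$ by (R4). Cover $X_0$ by finitely many of the neighbourhoods $X(I_j/b_j)$ of Theorem \ref{Thm:Local}. Lemma \ref{Lem:Peak} gives $y\in X_0$ at which all the $I_j$ are almost invertible. Theorem \ref{Thm:Local} then yields $h\in G^{\ad}(k_y^\circ)$, a contradiction.

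Let now $G$ be reductive and $H\supset G(R)$ bounded. For $x\in X$ let $C$ be a completed algebraic closure of $k_x$. Put $T=G/G^{\mathrm{der}}$. Every bounded subgroup of $T(C)$ lies in $T(C^\circ)$, so $H$ maps into $T(R)$ by \eqref{eq:RankOne}.

Take $S$ and $G_1$ as in (R1). We claim that $S[1/\varpi]^\circ=S$. Since $S\otimes_RC^\circ$ is a product of copies of $C^\circ$, it contains the image of any power-bounded $a\in S[1/\varpi]$. By \eqref{eq:RankOne}, $\ell(a)\in R$ for every linear form $\ell\colon S\to R$. As $S$ is projective, $a\in S$.

The pair $(S,\varpi)$ and the group $G_1$ satisfy (Z) or (I). By the first part, $H$ maps into $G_1^{\ad}(S)=G^{\ad}(R)$. Finally, $G\to G^{\ad}\times T$ is finite and $R$ is integrally closed in $A$, so $H\subset G(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Domain}]
Let $H\supset G(R)$ be bounded and let $\varpi\ne0$ be a common denominator of its coordinates. After replacing $\varpi$ by a multiple, either $\varpi$ lies in the Jacobson radical, or $G$ is totally isotropic over $A=R[1/\varpi]$. We have $A^\circ=R$ because $R$ is completely integrally closed, and $H$ is bounded in $G(A)$. So Theorem \ref{Thm:Tate} applies.
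\end{proof}

\section{Some preliminary facts}\label{sec:Prelim}

\subsection{Approximating unipotent families}
Let $G$ be a simple $R$-group, with $R$ as in \ref{par:Adic}. Fix $x\in X$ and drop it from the notation $k_x$, $W_x$. Let $t=(t_1,\dots,t_m)$ be variables.

\begin{lemma}\label{Lem:Harder}
Let $U$ be the unipotent radical of a parabolic subgroup $P$ of $G_{k^+}$, and let $u\in U(k^+[t])$ satisfy $u(0)=1$. There are $q\in1+\varpi W^+[t]$ and $\gamma\in G(W^+[t][1/q])$ such that $q(0)=1$, $\gamma(0)=1$ and $\gamma\equiv u\pmod\varpi$.
\end{lemma}

\begin{proof}
Let $B^+\subset B$ be the localisations of $W^+[t]\subset W[t]$ at $1+\varpi W^+[t]$. Let $\hat B=k\langle t\rangle$ be the Tate algebra and $\hat B^+$ its open subring of series with coefficients in $k^+$. The map $B\to\hat B$ has dense image, and $B^+$ is the inverse image of $\hat B^+$. If $\beta\in B$ becomes invertible in $\hat B$, then $\beta\beta'\in1+\varpi B^+$ for some $\beta'\in B$, so $\beta$ is invertible in $B$. Since $\hat B^\times$ is open, it follows that $Y(B)$ has dense image in $Y(\hat B)$ for every principal open subscheme $Y$ of an affine space over $W$.

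We construct such a $Y$ together with a morphism $\theta\colon Y\to G_W$. Let $V$ be the principal open subscheme of regular sections of $\Lie G^{\ad}_W$: these are the sections $\xi$ for which the nilspace of $\ad\,\xi$ has, in each fibre, dimension equal to the rank of $G$. The nilspace of a regular section is the Lie algebra of a unique maximal torus of $G^{\ad}$ \cite[XIV, 3.9, 3.18]{SGA3}. So the tautological section determines a maximal torus $T$ of $G_V$. Its scheme of roots $\Phi$ is finite \'etale over $V$, and the coroots define a homomorphism
\[ \Res_{\Phi/V}\Gm\longrightarrow T,\qquad (c_\alpha)_\alpha\longmapsto\prod_\alpha\alpha^\vee(c_\alpha). \]
Choose generators $\phi_1,\dots,\phi_l$ of the $\mathcal O(V)$-module $\mathcal O(\Phi)$. Let $Y\subset V\times\A^l$ be the locus of pairs $(\xi,\eta)$ for which $\sum\eta_i\phi_i(\xi)$ has invertible norm, and let $\theta$ be the resulting map to $G_W$. The set $\theta(Y(\hat B))$ consists of the products $\prod\alpha^\vee(c_\alpha)$ attached to all regular sections and all units $c$. It is therefore stable under conjugation by $G(\hat B)$. By continuity, it lies in the closure $\Omega$ of the image of $G(B)$ in $G(\hat B)$.

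Choose a cocharacter $\lambda$ of $G_k$ that defines $P_k$ and contracts $U_k$, and a maximal $k$-torus containing it. This torus comes from a point of $V(k)$, because $k$ is infinite and the roots of an adjoint group have non-zero differentials. The Weyl group acts absolutely irreducibly on the rational cocharacters, so
\[ \sum_\alpha\langle\alpha,\lambda\rangle\alpha^\vee=\mu\lambda,\qquad \mu=2\,\#\{\text{roots}\}/\operatorname{rk}G>0. \]
The family $c_\alpha=\varpi^{\langle\alpha,\lambda\rangle}$ is Galois-invariant, hence $z=\lambda(\varpi^\mu)$ lies in $\theta(Y(k))$. Thus the closed group $\Omega$ contains $z$ and $uzu^{-1}$, and so it contains
\[ \lim_{j\to\infty}uz^ju^{-1}z^{-j}=u. \]
Pick $\gamma\in G(B)$ congruent to $u$ modulo $\varpi\hat B^+$. It lies in $G(B^+)$, so it is defined over some $W^+[t][1/q]$. Finally, replace $\gamma$ by $\gamma(0)^{-1}\gamma$ and $q$ by $q/q(0)$.
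\end{proof}

\subsection{Producing global elements}

\begin{proposition}\label{Prop:Lift}
Assume \textup{(Z)} or \textup{(I)}, and suppose that $G$ is isotropic over $k=k_x$. There are opposite proper parabolic subgroups $P^\pm$ of $G_{k^+}$, and isomorphisms of schemes $u^\pm\colon\A^m\to U^\pm$ onto their unipotent radicals with $u^\pm(0)=1$, with the following property. For every $n\ge1$ there are a rational neighbourhood $X(I/b)$ of $x$ and an integer $\nu\geq 1$ such that:
\begin{enumerate}
\item the reductions of $P^\pm$ and $u^\pm$ modulo $\varpi^n$ descend to data of the same kind over $R[I/b]/\varpi^n$;
\item for all $c\in I^{-1}$ and $r\in R^m$, the point $u^\pm((bc)^\nu r)\in G(R[I/b]/\varpi^n)$ lifts to an element of $G(R)$ congruent to $1$ modulo $(r_1,\dots,r_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (Z), choose any $P^\pm$ and $u^\pm$. They exist by (R2) and the valuative criterion of properness. In case (I), choose them over $W^+$ and put $e=1$. This is possible because a $W$-point of a projective $W^+$-scheme extends to $W^+$: divide its homogeneous coordinates by one of largest valuation.

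Replacing $\varpi$ by $\varpi^n$ and $e$ by $1-(1-e)^n$, we may assume $n=1$. Let $\gamma^\pm$ and $q^\pm$ be given by Lemma \ref{Lem:Harder} in case (Z), and put $\gamma^\pm=u^\pm$, $q^\pm=1$ in case (I). By finite presentation, $\gamma^\pm$ and $q^\pm$ descend to some $R[I/b]$. We may choose $(I,b)$ so that (1) and the congruences $\gamma^\pm\equiv u^\pm$ hold as well. If (2) holds for some $\nu$, it holds for all larger ones, so we treat each sign separately.

In coordinates, write $\gamma=p/(1+\varpi p_0)$ with $p=(p_1,\dots,p_l)$, where the polynomials $p_0,\dots,p_l\in R[I/b][t]$ have no constant term. Choose $\nu_1\geq1$ such that their coefficients lie in $I^{\nu_1}/b^{\nu_1}$. Then $p_j(b^{\nu_1}t)$ lifts to a polynomial $\tilde p_j\in A[t]$ without constant term whose coefficients of degree $i$ lie in $I^{\nu_1i}$. In case (I) we take $\tilde p_0=0$.

For each member $F$ of a finite system of equations of $G$, the polynomial
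\[ (1+\varpi\tilde p_0)^{\deg F}\,F\bigl(\tilde p/(1+\varpi\tilde p_0)\bigr)\in A[t] \]
has no constant term and vanishes in $A[1/b][t]$. These polynomials are killed by some $b^{\nu_2}$, so they vanish on $b^{\nu_2}A^m$. Evaluate at
\[ \tau=c^{\nu_1}(bc)^{\nu_2}er. \]
All the $\tilde p_j(\tau)$ lie in the ideal $(er_1,\dots,er_m)$ of $R$. Hence $1+\varpi\tilde p_0(\tau)\in R^\times$, and $\tilde p(\tau)/(1+\varpi\tilde p_0(\tau))$ is a point of $G(R)$ congruent to $1$ modulo $(r_1,\dots,r_m)$. Its image over $R[I/b]$ is $\gamma((bc)^{\nu_1+\nu_2}er)$. Since $e\equiv1\pmod\varpi$, this proves (2) with $\nu=\nu_1+\nu_2$.
\end{proof}

\subsection{Two facts over a complete field}
In this paragraph $k$ is a complete field and $G$ is a simple $k^\circ$-group, isotropic over $k$. The two lemmas are needed only in section \ref{sec:Prufer}.

\begin{lemma}\label{Lem:Tits}
Let $U^\pm$ be the unipotent radicals of two opposite proper parabolic subgroups of $G_k$. Let $M\subset G(k)$ be a subgroup containing neighbourhoods of $1$ in $U^+(k)$ and in $U^-(k)$. If the normaliser of $M$ in $G^{\ad}(k)$ is unbounded, then $M\supset G(k)^+$.
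\end{lemma}

\begin{proof}
We may replace $M$ by $M\cap G(k)^+$. This group is Zariski-dense in $G$, so the subspaces $\Ad(g)\Lie U^+$, $g\in M$, span a $G$-submodule of $\Lie G$, which is in particular an ideal. Over $\bar k$ it contains the highest root space, hence all long root spaces. Every short root has the form $\alpha+\delta$, where $\alpha$ is a long root, $\delta$ is a root and $\alpha-\delta$ is not a root. The corresponding structure constant is $\pm1$, so the ideal contains all root spaces. As $G$ is simply connected, it equals $\Lie G$.

Thus, for suitable $g_1,\dots,g_l\in M$, the map $(U^+)^l\to G$, $(u_i)\mapsto\prod g_iu_ig_i^{-1}$, is smooth at the identity. By the implicit function theorem, $M$ is open.

By (R4) it remains to show that $M$ is unbounded. Suppose that it is bounded, and let $\rho$ be a non-trivial irreducible representation of $G^{\ad}$ over $\bar k$. By Burnside's theorem, finitely many elements of $\rho(M)$ span the matrix algebra. So, for $h$ in the normaliser of $M$, the operators of conjugation by $\rho(h)$ form a bounded set. Their entries are the products of an entry of $\rho(h)$ and an entry of $\rho(h)^{-1}$. Since $\det\rho(h)=1$, some entry of $\rho(h)^{-1}$ has absolute value at least $1$, and so the $\rho(h)$ are bounded. As $\rho$ is finite, the normaliser is bounded, a contradiction.
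\end{proof}

The next lemma is essentially known (compare \cite[Lemme 4.5]{Gil} and \cite{Guo}). We include a proof that covers dense valuations.

\begin{lemma}\label{Lem:Decomposition}
We have $G(k)=G(k)^+G(k^\circ)$.
\end{lemma}

\begin{proof}
Extend a minimal parabolic subgroup of $G_k$ to $k^\circ$, and let $L$ be a Levi subgroup of the extension, with centre $Z$. Let $Z_0$ be the maximal split subtorus of $Z$. By (R3) it suffices to show that $L(k)=Z_0(k)L(k^\circ)$.

The group $L^{\ad}_k$ is anisotropic, so $L^{\ad}(k)=L^{\ad}(k^\circ)$ by (R4). Let $F/k$ be a finite unramified Galois extension splitting $Z$, and $\Gamma$ the common value group of $k$ and $F$. Given $g\in L(k)$, the fibre of $L\to L^{\ad}$ above the image of $g$ is a $Z$-torsor over $k^\circ$ with a $k$-point. Over $F^\circ$ the group $Z$ is the product of a split torus and a finite group scheme, so this torsor has an $F^\circ$-point. Thus $g\in zL(F^\circ)$ for some $z\in Z(F)$.

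The class of $z$ in $Z(F)/Z(F^\circ)=X_*(Z)\otimes\Gamma$ depends only on $g$, so it is Galois-invariant. Since $\Gamma$ is torsion-free, the invariants are $X_*(Z_0)\otimes\Gamma$. We may therefore take $z\in Z_0(k)$, and then $z^{-1}g\in L(k)\cap L(F^\circ)=L(k^\circ)$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Local}}\label{sec:Local}

\subsection{}
Take $u^\pm$, $(I,b)$ and $\nu$ from Proposition \ref{Prop:Lift} with $n=1$. Let $y\in X(I/b)$ be a point at which $I$ is almost invertible. Since $|a|_y\le|b|_y$ for $a\in I$, we have
\begin{equation}\label{eq:Sup}
\sup\{|bc|_y:c\in I^{-1}\}=1.
\end{equation}
Let $C$ be a completed algebraic closure of $k_y$, with ring of integers $O$ and maximal ideal $\fm$. Through the map $R[I/b]\to O$ we regard $u^\pm$ as defined over $O/\varpi$.

The group $G_O$ is split. Let $\rho\colon G_O\to\GL(E)$ be the Weyl module of highest weight $(p-1)\omega$ if $O/\fm$ has characteristic $p>0$, and of highest weight $\omega$ otherwise. Then $E/\fm E$ is irreducible, by (R5) in the first case. Let $\Lambda\subset\End(E)$ be the $O$-span of $\rho(G(R))$.

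\begin{claim}
We have $\fm\End(E)\subset\Lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose first that, for all $j$ and all $\varepsilon>0$, the ring $R$ contains $j$ elements whose mutual distances for $|\cdot|_y$ exceed $1-\varepsilon$. Multiply them by $(bc)^\nu$, with $|bc|_y$ close to $1$. By \eqref{eq:Sup} and Proposition \ref{Prop:Lift}, we obtain sets $\Sigma\subset O$ of the same kind such that $u^\pm(\Sigma^m)$ lies in the image of $G(R)\to G(O/\varpi)$.

Lift $\rho(u^\pm(t))$ to polynomials $Q^\pm\in\End(E)[t]$, and fix $j$ larger than their degrees. The values of $Q^\pm$ on $\Sigma^m$ belong to the algebra $\Lambda'=\Lambda+\varpi\End(E)$. By Lagrange interpolation, each coefficient of $Q^\pm$ is a linear combination of these values with scalars of absolute value at most $(1-\varepsilon)^{-mj}$. Letting $\varepsilon\to0$, we see that the coefficients belong to
\[ \Lambda''=\{a\in\End(E):\fm a\subset\Lambda'\}. \]
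This is an $O$-algebra, because $\fm^2=\fm$.

A subspace of $E/\fm E$ stable under the coefficients of $Q^\pm$ is stable under both unipotent radicals, hence under $G(O/\fm)$. By Burnside's theorem and Nakayama's lemma, $\Lambda''=\End(E)$. So $\delta\End(E)\subset\Lambda+\varpi\End(E)$ whenever $|\varpi|<|\delta|<1$. Nakayama's lemma for the module $\delta\End(E)$ now gives $\delta\End(E)\subset\Lambda$, as required.

Suppose next that the assumption of the first case fails. Then the image $\kappa$ of $R$ in $O/\fm$ is a finite field. Moreover the values $|s|_y<1$ with $s\in R$ do not accumulate at $1$, since otherwise the powers $s,\dots,s^j$ would provide the required elements. By \eqref{eq:Sup} there is $c\in I^{-1}$ with $|bc|_y=1$. Writing $a/b=ac/bc$ for $a\in I$, we see that the image of $R[I/b]$ in $O/\fm$ is also $\kappa$.

Thus $P^\pm$ and $u^\pm$ specialise to data over $\kappa$, and the image of $G(R)\to G(\kappa)$ contains $u^\pm(\kappa^m)$. By (R3) this map is onto. By (R5), Burnside's theorem and Nakayama's lemma, $\Lambda=\End(E)$.
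\end{proof}

\subsection{}
Consider a bounded subgroup of $G^{\ad}(k_y)$ containing the image of $G(R)$, and let $H$ be its inverse image in $G(C)$. The $O$-span of $\rho(H)$ is a bounded ring containing $\Lambda$. Fix a basis of $E$, with matrix units $e_{ij}$. For $h\in H$ and $\delta\in\fm$, the Claim shows that this ring contains
\[ (\delta e_{1i})\,\rho(h)\,(\delta e_{j1})=\delta^2\rho(h)_{ij}\,e_{11}. \]
The powers of this element are bounded, so $|\delta^2\rho(h)_{ij}|\le1$. Letting $|\delta|\to1$ gives $\rho(H)\subset\GL(E)$.

Since $\rho_C$ is finite, the inverse image of $\GL(E)$ in $G(C)$ is a bounded group containing $G(O)$. It equals $G(O)$ by (R4). Hence $H\subset G(O)$. As $G(C)\to G^{\ad}(C)$ is onto, Theorem \ref{Thm:Local} follows. \qed

\section{Proof of Theorem \ref{Thm:Prufer}}\label{sec:Prufer}

\subsection{A stronger statement}
Let $R$ be a Pr\"ufer domain with fraction field $K$. We say that $R$ has \emph{finite character} if each non-zero element lies in only finitely many maximal ideals.

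\begin{theorem}\label{Thm:Normalised}
Let $G$ be a simple $R$-group, $N$ a subgroup of $G(K)$ containing $G(R)$, and $\Delta$ a subset of $G^{\ad}(K)$ normalising $N$. Put $R'=R[\Delta]$.
\begin{enumerate}
\item If $G_K$ is isotropic, then $G(R')^+\subset N$.
\item If $R$ is semi-local, or if $G_K$ is isotropic and $R$ has finite character, then $G(R')\subset N$.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{Thm:Prufer}, take $N=H$ and let $\Delta$ be its image. The ring $R[H]$ is integral over $R[\Delta]$, and every ring between $R$ and $K$ is Pr\"ufer, hence integrally closed. So $R[H]=R[\Delta]$.

\begin{corollary}\label{Cor:Reductive}
Let $G$ be a reductive $R$-group, with $S$ and $G_1$ as in \textup{(R1)}, and let $H$ be a subgroup of $G(K)$ containing $G(R)$. Let $S'\subset S\otimes_RK$ be the smallest $S$-algebra such that $H$ maps into $G_1^{\ad}(S')$.
\begin{enumerate}
\item If $G_K$ is totally isotropic, then $H$ contains the image of $G_1(S')^+$.
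\item If $R$ is semi-local, or if $G_K$ is totally isotropic and $R$ has finite character, then $H$ contains the image of $G_1(S')$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $S$ is a finite product of Pr\"ufer domains $S_i$, which are semi-local or of finite character if $R$ is. Apply Theorem \ref{Thm:Normalised} to the inverse image of $H$ in $G_1(S_i\otimes K)$, taking for $\Delta$ the image of $H$ in $G_1^{\ad}(S_i\otimes K)$.
\end{proof}

The commutator map of $G$ factors through a morphism $G^{\ad}\times G^{\ad}\to\Res_{S/R}G_1$. Hence the image of $G_1(S')$ is normal in the inverse image of $G_1^{\ad}(S')$ in $G(K)$, with abelian quotient. In case (2), the group $H$ is therefore determined by the ring $S'$ and a subgroup of this abelian group.

\subsection{Density in the completions}
We turn to the proof of Theorem \ref{Thm:Normalised}. By finite presentation we may assume that $\Delta$ is finite. Replacing $N$ by $N\cap G(R')$, we may also assume $N\subset G(R')$.

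Let $\fa\subset R$ be the ideal of common denominators of the coordinates of the elements of $\Delta$. It is invertible, and for a prime $\fp$ we have $R'\subset R_\fp$ if and only if $\fa\not\subset\fp$. Each maximal ideal containing $\fa$ contains exactly one minimal prime of $\fa$. In particular, these minimal primes are pairwise comaximal.

Let $\fp$ be a minimal prime of $\fa$, and let $\varpi\in\fa$ generate $\fa R_\fp$. The valuation ring $W=R_\fp[1/\varpi]$ contains $R'$, and the image of $R_\fp$ in the residue field of $W$ is a valuation ring of rank one. Let $k_\fp$ be the completion of this field. We obtain a map $R'\to k_\fp$ and a point $x\in\Spa(R[1/\varpi],R)$ with
\[ k_x=k_\fp,\qquad k_x^+=k_\fp^\circ,\qquad W_x^+=R_\fp. \]
The image of $\Delta$ is not contained in $G^{\ad}(k_\fp^\circ)$, so $G$ is isotropic over $k_\fp$ by (R4). One of the conditions (Z), (I) holds. Moreover $II^{-1}=R$ for every lattice $I$, because $R$ is Pr\"ufer.

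\begin{proposition}\label{Prop:Density}
Let $\fp_1,\dots,\fp_l$ be distinct minimal primes of $\fa$, and put $k_i=k_{\fp_i}$. The closure $\overline N$ of the image of $N$ in $\prod_iG(k_i)$ contains $\prod_iG(k_i)^+$.
\end{proposition}

\begin{proof}
It suffices to treat the first factor. Let $\varpi$ and $x$ be attached to $\fp_1$ as above. We first show that the closure of the image of $R$ in $\prod_ik_i$ contains $\varpi k_1^\circ\times0\times\dots\times0$.

Let $\sigma\in R\smallsetminus\fp_1$. The ideal $(\sigma,\varpi)$ is invertible, so $1=\sigma a+\varpi a'$ with $a,a'\in(\sigma,\varpi)^{-1}\subset R_{\fp_1}$. The elements $\varpi a$ and $\varpi a'$ lie in $R$, and $|\varpi a'|_x<1$. Hence, in $k_1$,
\[ \varpi/\sigma=\varpi a\sum_{j\ge0}(\varpi a')^j. \]
So the closure of $R$ in $k_1$ contains $\varpi R_{\fp_1}$, and therefore $\varpi k_1^\circ$. Next choose $\eta\in1+\fp_1$ lying in $\fp_2,\dots,\fp_l$. The sequence $1-(1-\eta^j)^j$ tends to $(1,0,\dots,0)$, and the assertion follows.

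Let $u^\pm$ be as in Proposition \ref{Prop:Lift} and let $\tau\in(\varpi k_1^\circ)^m$. Given $n$, take $(I,b)$ and $\nu$ from that proposition. As $II^{-1}=R$, there is $c\in I^{-1}$ with $|bc|_x=1$. Choose $r\in R^m$ very close to $(\tau/(bc)^\nu,0,\dots,0)$. The proposition gives an element of $G(R)$ that is congruent to $u^\pm(\tau)$ modulo $\varpi^n$ in the first factor and as close to $1$ as we wish in the others. Letting $n\to\infty$, we find that
\[ M=\{g\in G(k_1):(g,1,\dots,1)\in\overline N\} \]
contains $u^\pm((\varpi k_1^\circ)^m)$.

The group $M$ is normalised by the subgroup of $G^{\ad}(k_1)$ generated by the images of $\Delta$ and $G(R)$. This subgroup is not contained in $G^{\ad}(k_1^\circ)$, so it is unbounded by Theorem \ref{Thm:Local} with $y=x$. Lemma \ref{Lem:Tits} gives $M\supset G(k_1)^+$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Normalised} (1)}
Let $U$ be the unipotent radical of a parabolic subgroup of $G_{R'}$, with filtration $U=U_1\supset U_2\supset\cdots$ as in (R2). We prove $U_j(R')\subset N$ by descending induction on $j$. Let $v$ be an $R'$-point of the vector group $U_j/U_{j+1}$. Torsors under $U_{j+1}$ over affine schemes are trivial, so $tv$ lifts to $u\in U_j(R'[t])$ with $u(0)=1$; here $t$ is a single variable. It is enough to show that $u(1)\in N$.

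Since $U_{j+1}(R')\subset N$, the set
\[ \mathfrak b=\{s\in R:u(sR)\subset N\} \]
is an ideal. Let $\fm$ be a maximal ideal of $R$. We claim that $gug^{-1}\in G(R_\fm[t])$ for some $g\in N$.

If $\fa\not\subset\fm$, take $g=1$. Otherwise let $\fp\subset\fm$ be the minimal prime of $\fa$, and let $\lambda$ be a cocharacter of $G$ over $k_\fp$ contracting $U$. For $z=\lambda(\varpi^n)$ with $n$ large, all the coefficients of the coordinates of $zuz^{-1}$ have absolute value $<1$. This is an open condition on $z$, and $z\in G(k_\fp)^+$ by (R3). By Proposition \ref{Prop:Density}, some $g\in N$ satisfies the same condition. The coefficients of $gug^{-1}$ then lie in $\fp R_\fp$, which is contained in the valuation ring $R_\fm$. This proves the claim.

Let $s\in R\smallsetminus\fm$ be a common denominator of these coefficients. The coordinates of $gug^{-1}$ have no constant term, so $g\,u(sR)\,g^{-1}\subset G(R)\subset N$. Thus $s\in\mathfrak b$. Since $\fm$ was arbitrary, $\mathfrak b=R$ and $u(1)\in N$. \qed

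\subsection{Proof of Theorem \ref{Thm:Normalised} (2)}
In both cases $R$ has finite character. Let $\fp_1,\dots,\fp_l$ be \emph{all} the minimal primes of $\fa$. Each $D_i=R/\fp_i$ is a semi-local Pr\"ufer domain, whose fraction field $F_i$ is the residue field of $k_i=k_{\fp_i}$.

\begin{claim}
If Theorem \ref{Thm:Normalised}~(2) holds over each $D_i$, then $G(R')\subset N$.
\end{claim}

\begin{proof}[Proof of the Claim]
By (R2) and the valuative criterion, $G$ has a proper parabolic subgroup over $k_i^\circ$, hence over $F_i$, hence over $D_i$. Its unipotent radical is an affine space over $D_i$ and is closed in $G^{\ad}$. So the coordinates of the image of $G(F_i)^+$ in $G^{\ad}(F_i)$ generate the $D_i$-algebra $F_i$. Apply the hypothesis to the group $G(F_i)^+G(D_i)$, which this image normalises. We get
\[ G(F_i)=G(F_i)^+G(D_i). \]
Let $R_i\subset k_i^\circ$ be the inverse image of $D_i$; it is an open subring. By Hensel's lemma and (R2), the elements of $G(F_i)^+$ lift to $G(k_i^\circ)^+$. Together with Lemma \ref{Lem:Decomposition}, this gives $G(k_i)=G(k_i)^+G(R_i)$.

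The subgroup $\prod_iG(R_i)$ is open. By Proposition \ref{Prop:Density}, for each $g\in G(R')$ there is therefore $h\in N$ such that $h^{-1}g$ maps into every $G(R_i)$. Let $a\in R'$ be a coordinate of $h^{-1}g$, and $\fm$ a maximal ideal of $R$. If $\fa\not\subset\fm$, then $a\in R'\subset R_\fm$. Otherwise $\fm$ contains some $\fp_i$, and $a\in R+\fp_iR_{\fp_i}\subset R_\fm$. Thus $h^{-1}g\in G(R)$, and $g\in N$.
\end{proof}

The primes $\fp_i$ are non-zero. By induction on the Krull dimension, starting from the trivial case of a field, the Claim proves (2) for all semi-local Pr\"ufer domains of finite dimension.

Let next $R$ be any semi-local Pr\"ufer domain and let $g\in G(R')$. For a finitely generated subfield $K_0\subset K$, the ring $R_0=R\cap K_0$ is a finite intersection of valuation rings of $K_0$. It is therefore a semi-local Pr\"ufer domain of finite dimension with fraction field $K_0$ \cite[VI, \S7.1 and \S10.3]{Bou}. For $K_0$ large, $G$ descends to a simple $R_0$-group $G_0$ with $\Delta\subset G_0^{\ad}(K_0)$ and $g\in G_0(R_0[\Delta])$. The previous case, applied to $N\cap G_0(K_0)$, gives $g\in N$.

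So (2) holds over all semi-local Pr\"ufer domains. One more application of the Claim settles the case of finite character. \qed

\appendix

\section{Necessity of the hypotheses}\label{sec:Examples}

\subsection{Complete integral closure}
If $a\in K\smallsetminus R$ is power-bounded, then $\SL_2(R[a])$ is a bounded group strictly containing $\SL_2(R)$. By Corollary \ref{Cor:Domain}, the group $\SL_2(R)$ is thus maximal bounded if and only if $R$ is completely integrally closed. Similarly, for a Tate ring $A$, the group $\SL_2(A^\circ)$ is bounded only if $A$ is uniform.

\subsection{Anisotropic groups over global rings}
There are positive definite even unimodular $\Z$-lattices $L$ of large rank whose only automorphisms are $\pm1$ \cite{Ban}. The group $G=\SO(L)$ is semi-simple over $\Z$, and $G(\Z)=\{\pm1\}$. Adjoining the product of the reflections in two orthogonal vectors gives a larger finite subgroup of $G(\Z[1/d])$, for some $d>1$. So one cannot drop both alternatives in Corollary \ref{Cor:Domain}. Taking $A=\Z[1/d]$ with the $d$-adic topology shows the same for Theorem \ref{Thm:Tate}.

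\subsection{The Pr\"ufer condition}
Let $R$ be integrally closed but not Pr\"ufer. We reduce to a polynomial ring, following an idea of Stepanov \cite{Ste10}. Choose a maximal ideal $\fm$, with residue field $\kappa$, and $a\in K$ such that $a,a^{-1}\notin R_\fm$. Every polynomial over $R$ vanishing at $a$ has its coefficients in $\fm$ \cite[Theorem 67]{Kap}. Hence there is a homomorphism $R[a]\to\kappa[t]$ sending $a$ to $t$.

Let $P\subset\SL_2$ be the upper triangular subgroup, and let $P_1\subset P(\kappa[t])$ consist of the matrices with entries of degree at most $1$. By Nagao's theorem \cite[II.1.6]{Ser},
\[ \SL_2(\kappa[t])=\SL_2(\kappa)*_{P(\kappa)}P(\kappa[t]). \]
So the group generated by $\SL_2(\kappa)$ and $P_1$ meets $P(\kappa[t])$ in $P_1$. Its inverse image $H\subset\SL_2(R[a])$ contains $\SL_2(R)$ and $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, but not $\left(\begin{smallmatrix}1&a^2\\0&1\end{smallmatrix}\right)$. Thus $\SL_2(R[H])^+\not\subset H$.

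\subsection{Failure of equality over a Pr\"ufer domain}
Let $R\subset\R(x,y)$ be the ring of rational functions that are bounded on their domain of definition in $\R^2$. It contains $1/(1+f^2)$ and $f/(1+f^2)$ for every $f$, so its fraction field is $\R(x,y)$. It is Pr\"ufer, because $(a_1,\dots,a_n)^2=(a_1^2+\dots+a_n^2)$. Put
\[ R'=R[x,y,(x^2+y^2)^{-1}]. \]
If an element of $R$ is written in lowest terms, every real zero of the denominator is a zero of the numerator, so there are finitely many of them. Hence each $g\in\SL_2(R')$ is defined outside a finite subset of $\R^2$. Its restriction to a large circle has a class $w(g)\in\pi_1(\SL_2(\R))=\Z$. The map $w$ is a homomorphism that vanishes on unipotent matrices, and
\[ w\begin{pmatrix}x&-y/(x^2+y^2)\\ y&x/(x^2+y^2)\end{pmatrix}=1. \]

If $g\in\SL_2(R)$, then $w(g)$ is even. Indeed, after finitely many blow-ups of real points, the entries of $g$ define maps to the projective line at all real points. These maps take finite values because the entries are bounded. The inverse image of a large disc is a compact surface whose boundary is the circle, and $g$ extends continuously to it. So the class of the loop in $H_1(\SL_2(\R),\Z/2)$ is zero.

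The group $H=w^{-1}(2\Z)$ therefore contains $\SL_2(R)$ and satisfies $R[H]=R'$, but it has index $2$ in $\SL_2(R')$.

\begin{thebibliography}{GHM26}

\bibitem[All66]{All} N.~D. Allan, \emph{The problem of the maximality of arithmetic groups}, in: Algebraic groups and discontinuous subgroups, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966.

\bibitem[Ban90]{Ban} E.~Bannai, \emph{Positive definite unimodular lattices with trivial automorphism groups}, Mem. Amer. Math. Soc. \textbf{85} (1990), no.~429.

\bibitem[BT72]{BT72} A.~Borel and J.~Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES \textbf{41} (1972), 253--276.

\bibitem[BT73]{BT73} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. \textbf{97} (1973), 499--571.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Alg\`ebre commutative}, Chapitres 5 et 6, Hermann, 1964.

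\bibitem[Gil09]{Gil} P.~Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque \textbf{326} (2009), 39--81.

\bibitem[GHM26]{GHM} J.~Gismatullin, I.~Halupczok and D.~Macpherson, \emph{On simple groups definable in some valued fields}, arXiv:2601.08423.

\bibitem[Guo24]{Guo} N.~Guo, \emph{The Grothendieck--Serre conjecture over valuation rings}, Compos. Math. \textbf{160} (2024); see also the versions of arXiv:2008.02767.

\bibitem[Har68]{Har} G.~Harder, \emph{Eine Bemerkung zum schwachen Approximationssatz}, Arch. Math. \textbf{19} (1968), 465--471.

\bibitem[Hub93]{Hub} R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[Jan03]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[Kap74]{Kap} I.~Kaplansky, \emph{Commutative rings}, revised ed., University of Chicago Press, 1974.

\bibitem[Mac17]{Mac} M.~Maculan, \emph{Maximality of hyperspecial compact subgroups avoiding Bruhat--Tits theory}, Ann. Inst. Fourier \textbf{67} (2017), 1--21.

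\bibitem[MN10]{MN} T.~V. Moiseenkova and Ya.~N. Nuzhin, \emph{Intermediate subgroups of the Steinberg groups over the field of fractions of a principal ideal ring} (Russian), Vladikavkaz. Mat. Zh. \textbf{12} (2010), no.~4, 60--66.

\bibitem[NY00]{NY} Ya.~N. Nuzhin and A.~V. Yakushevich, \emph{Intermediate subgroups of Chevalley groups over the field of fractions of a principal ideal ring}, Algebra and Logic \textbf{39} (2000).

\bibitem[Pra82]{Pra} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem[Qui76]{Qui} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Rom69]{Rom} N.~S. Romanovskii, \emph{Subgroups between special linear groups over a ring and its subring}, Mat. Zametki \textbf{6} (1969), 335--345.

\bibitem[Sch79]{Sch} R.~A. Schmidt, \emph{Subgroups of the full linear group over the field of quotients of a principal ideal domain}, Zap. Nauchn. Sem. LOMI \textbf{86} (1979), 185--187; and the sequel on Dedekind rings, ibid. \textbf{94} (1979).

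\bibitem[Ser80]{Ser} J-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[St68]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Ste10]{Ste10} A.~Stepanov, \emph{Free product subgroups between Chevalley groups $G(\Phi,F)$ and $G(\Phi,F[t])$}, J. Algebra \textbf{324} (2010), 1549--1557.

\bibitem[Ste12]{Ste12} A.~Stepanov, \emph{Subring subgroups in Chevalley groups with doubly laced root systems}, J. Algebra \textbf{362} (2012), 12--29.

\bibitem[Zid25]{Zid} A.~Zidani, \emph{Arithm\'etique des sch\'emas en groupes de Bruhat--Tits sur un anneau de Dedekind semi-local}, arXiv:2501.13300.

\end{thebibliography}
\end{document}
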